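\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Oo}{\mathcal O}
\newcommand{\sm}{\operatorname{sum}}
\newcommand{\pr}{\operatorname{prod}}
\newcommand{\val}{\mathit{value}}
\newcommand{\cross}{\mathit{cross}}

\title{A Superpolylogarithmic Lower Bound for\\ Kinetic Minimum Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a minimum spanning tree under linearly varying edge weights cannot be maintained with polylogarithmically many comparison certificates per change. There are graphs with at most $n$ edges, whose tree changes at most $n$ times, on which every kinetic data structure needs $n\,2^{\Omega(\sqrt{\log n})}$ such certificates. The same bound holds for the number of weight evaluations and intersections made by any randomized algorithm that is correct for pseudolinear weights. For nondeterministic algorithms in the latter model, we prove that $2^{\Theta(\sqrt{\log n})}$ per change is the exact order of growth.
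\end{abstract}

\section{Introduction}\label{sec:Intro}
In a kinetic problem, the input values move continuously along known trajectories, and the task is to follow some discrete attribute of them. The attribute changes only at isolated times. Ideally, the total cost of following it is close to the size of the input plus the number of changes.

Our subject is the kinetic minimum spanning tree (MST) problem. We are given a connected simple graph with $n$ vertices and $m$ edges, where edge $e$ has weight $w_e(t)$ at time $t\in[0,1]$, and we must report the sequence of MSTs. For linear weights, this is also called the parametric MST problem. If the tree changes $k$ times, we call the total cost divided by $m+k$ the \emph{cost per change}.

The parametric problem goes back to Gusfield~\cite{Gus79}. Fern\'andez-Baca, Slutzki and Eppstein~\cite{FSE96} solved it in $\Oo(mn\log n)$ total time. Agarwal, Eppstein, Guibas and Henzinger~\cite{AEGH98} obtained $\Oo(n^{2/3}\log^{4/3}n)$ time per change, or $\Oo(n^{2/3}\log n)$ with randomization, and we know of no published improvement for general graphs. In contrast, an MST can be maintained in polylogarithmic time when the weights change one at a time~\cite{HLT01,MPY26}. It has been open whether polylogarithmic cost per change is possible in the kinetic setting too. To our knowledge, no superlogarithmic lower bound was known in any model.

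We answer the question in the negative in the following two models.

\paragraph{Comparison certificates}
A kinetic data structure~\cite{BGH99} keeps, at all but finitely many times $t$, a set of true inequalities $w_e(t)<w_f(t)$, called \emph{certificates}. Its current tree must be minimum for every choice of weights that satisfies them. We charge only for the number of distinct certificates ever created. The structure may know all weight functions in advance, may rely on their being linear, and may compute for free.

\paragraph{Probes}
A weighting is \emph{pseudolinear} if the functions $w_e$ are continuous, any two of them meet at most once, and their difference changes sign if they meet in $(0,1)$. An algorithm knows the graph and learns about the weights through two kinds of \emph{probes}: $\val(e,t)$ returns $w_e(t)$, and $\cross(e,f)$ returns the time at which $w_e$ and $w_f$ meet, or reports that there is none. A weight comparison, a comparison of two event times, and an orientation test on three curves each take $\Oo(1)$ probes. All other computation is free. The algorithm must be correct with probability at least $2/3$ on every pseudolinear input. A \emph{witness} for an input is a set of probes such that all pseudolinear weightings giving the same answers have the same sequence of MSTs. Witness size is the nondeterministic cost in this model.

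\medskip
Table~\ref{tab:Results} lists our bounds. All the lower bounds hold for one instance with linear weights in \emph{general position}, meaning that all crossings in $[0,1]$ occur at distinct times in $(0,1)$.

\begin{table}[ht!]
\centering
\begin{tabular}{|l|l|l|}
\hline
Cost measure & Cost per change & Proved in\\
\hline
Comparison certificates & $2^{\Omega(\sqrt{\log n})}$ & Theorem~\ref{Thm:Main}\\
\hline
Expected number of probes & $2^{\Omega(\sqrt{\log n})}$ & Theorem~\ref{Thm:Main}\\
\hline
Size of a smallest witness & $2^{\Theta(\sqrt{\log n})}$ & Theorems~\ref{Thm:Main} and~\ref{Thm:Upper}\\
\hline
\end{tabular}
\caption{Our bounds for the worst instances on $n$ vertices.}
\label{tab:Results}
\end{table}

The results have two limits. They do not bound the time of a RAM algorithm that calculates with the coefficients of the lines and is correct only for linear weights; for such an algorithm, two probes per edge reveal the whole input. Also, our upper bound shows that a small witness exists, and is not an algorithm for finding one.

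\subsection{Related Work}
The previous lower bounds for the problem count the changes themselves. Eppstein showed that $k$ can be $\Omega(m\alpha(n))$~\cite{Epp98} and later $\Omega(m\log n)$~\cite{Epp21}, and Dey~\cite{Dey98} proved that $k=\Oo(mn^{1/3})$. Our instances have $k=\Oo(m)$, so their difficulty has a different source. We borrow from~\cite{Epp98} the device of putting edges in series to get a connection that is light only for a bounded period.

Several neighboring problems have polylogarithmic solutions. A fixed MST can be verified with $\Oo(m)$ comparisons~\cite{Kom85}. Replacing spanning trees by the bases of a uniform matroid gives the problem of tracing a level in an arrangement of lines. This takes $\Oo(\log^2m)$ time per change~\cite{EW86}, and kinetic tournaments~\cite{BGH99,AKS07} do it with polylogarithmically many comparison certificates per change, in the amortized sense. Hence our bound separates graphic from uniform matroids.

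Kinetic lower bounds were given by Agarwal et al.~\cite{ABBGH00} for planar subdivisions, and by Abam and de Berg~\cite{AB07} for sorting with comparison certificates. Our adversary makes many independent local changes to one input, as in the work of Erickson and Seidel~\cite{ES95} and in Nisan's block sensitivity bound~\cite{Nis91}. The form of our recursion, which gains a factor of two per level from arithmetic structure, is familiar from the halving-line constructions of T\'oth~\cite{Tot01} and Nivasch~\cite{Niv08}. The upper bound contracts the edges that stay in the tree during a window of time, following Eppstein's offline algorithm~\cite{Epp94}.

\subsection{Idea and paper outline}
Suppose that a non-tree edge comes very close to entering the tree at many different times. Then each of these times has to be checked separately. In Section~\ref{sec:Reduction}, we show that very steep lines let us prescribe the evolution of the tree, and test any fundamental cut against any threshold, for a constant number of changes per step. This reduces the lower bound to an incidence problem between points and lines.

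Section~\ref{sec:Simple} describes a gadget in which every edge is the lightest edge of a cut twice, once for each of its ends. From the outside, the gadget behaves like a single edge, so it can be nested. The cost of wiring it into the next level is paid once and shared among many incidences. Section~\ref{sec:Main} carries out $j$ levels of nesting and obtains $2^j$ incidences per edge in a graph of size $2^{\Oo(j^2)}$. This construction is the heart of the paper. Finally, Section~\ref{sec:Upper} shows that the factor of two per level is the only obstacle to small witnesses.

\section{Reduction to Cut Schedules}\label{sec:Reduction}
We begin with a way of checking a proposed sequence of trees. Let $T_0,\ldots,T_k$ be spanning trees with $T_i=T_{i-1}-e_i+f_i$, and let $0=\tau_0<\tau_1<\cdots<\tau_{k+1}=1$. Let $C_i$ be the cycle in $T_{i-1}+f_i$, and let $D_i$ be the set of edges joining the two components of $T_{i-1}-e_i$. Both sets contain $e_i$ and $f_i$.

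\begin{lemma}\label{Lem:Local}
Suppose that the weights are pseudolinear and that
\begin{enumerate}
\item $T_0$ is the unique MST at time $0$ and $T_k$ is the unique MST at time $1$, and
\item at each time $\tau_i$ with $1\le i\le k$, the edges $e_i$ and $f_i$ have equal weight, the other edges of $C_i$ are strictly lighter, and the other edges of $D_i$ are strictly heavier.
\end{enumerate}
Then $T_i$ is the unique MST throughout $(\tau_i,\tau_{i+1})$, for $0\le i\le k$.
\end{lemma}
\begin{proof}
Call $(e,f)$ a \emph{constraint} of a tree if $f$ is a non-tree edge and $e$ is a tree edge on its fundamental cycle. A tree is the unique MST exactly when $w_e<w_f$ for all its constraints. The $i$th swap preserves the status and the fundamental cycle of every $f\notin D_i$, and the status and the fundamental cut of every $e\notin C_i$. So if it creates or destroys the constraint $(e,f)$, then $e\in C_i$ and $f\in D_i$, which gives $w_e(\tau_i)\le w_f(\tau_i)$.

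Consider a maximal run $T_p,\ldots,T_q$ of trees with the constraint $(e,f)$. By the above and the first assumption, $w_f-w_e\ge0$ at both ends of $[\tau_p,\tau_{q+1}]$. A negative value inside the interval would give two zeros, and a zero inside it would give a negative value. Hence $w_e<w_f$ in the interior.
\end{proof}

A \emph{near miss} of a pseudolinear weighting $w$ is a pair $(f,I)$, where $f$ is an edge and $I\subset(0,1)$ is a closed interval, with the following property. By changing only $w_f$, and only on $I$, we can obtain a pseudolinear weighting $w'$ under which some tree that is never minimum under $w$ is the unique MST for an open interval of time. Near misses are \emph{disjoint} if those with the same edge have disjoint intervals.

\begin{lemma}\label{Lem:Adversary}
Suppose that $w$ has $N$ disjoint near misses. Then every witness for $w$ has at least $N/2$ probes, every kinetic data structure creates at least $N/2$ comparison certificates on $w$, and every algorithm makes at least $N/6$ probes on $w$ in expectation.
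\end{lemma}
\begin{proof}
A probe \emph{touches} $(f,I)$ if it is $\val(f,t)$ with $t\in I$, or if it is $\cross(f,g)$ and its answer under $w$ lies in $I$. Each probe touches at most two of the near misses.

Fix a near miss $(f,I)$ and its weighting $w'$. A probe that does not touch it has the same answer under $w$ and $w'$. This needs an argument only for $\cross(f,g)$. If $w_f$ meets $w_g$ outside $I$, then $w'_f$ meets $w_g$ at the same time and therefore nowhere else. If $w_f$ never meets $w_g$, then $w'_f-w_g$ has the same sign at $0$ and $1$, so by pseudolinearity it has no zero. In both cases, $w_f-w_g$ and $w'_f-w_g$ have the same sign at all times.

It follows that a witness touches every near miss. So do the probes $\cross(e,g)$ for the certificates $w_e<w_g$ of a kinetic data structure, since otherwise all its certificates would remain true under some $w'$. Finally, an algorithm reports the sequence of MSTs of $w$ with probability at least $2/3$ on input $w$, and at most $1/3$ on input $w'$. For fixed random choices, the two runs agree until $(f,I)$ is touched. Thus the run on $w$ touches each near miss with probability at least $1/3$.
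\end{proof}

A \emph{cut schedule} consists of a set $U$ of nodes, a simple graph $(U,F)$ of \emph{test edges} with pairwise distinct linear weight functions, and a sequence of \emph{queries}. Query $q$ has a time $t_q$, a height $h_q$, a tree $H_q$ on $U$ whose edges we call \emph{links}, and a chosen link of $H_q$. The times are non-decreasing. A test edge \emph{crosses} $q$ if the chosen link separates its ends in $H_q$. We require that
\[
  w_f(t_q)\ge h_q\quad\text{for every test edge $f$ that crosses $q$.}
\]
If equality holds, the pair $(f,t_q)$ is an \emph{incidence}. The \emph{size} of the schedule is the sum of $|U|$, $|F|$, the number of queries, and $\sum_{q>1}|H_q\setminus H_{q-1}|$.

\begin{lemma}\label{Lem:Reduction}
Given a cut schedule of size $S$ with $N$ incidences, there is a connected simple graph with at most $2S$ vertices and $2S$ edges, and a linear weighting of it in general position, that has at most $S$ changes of the MST and $N$ disjoint near misses.
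\end{lemma}
\begin{proof}
Rescale time so that all $t_q$ lie in $(0,1)$. Pick $\beta>0$ such that the intervals $[t-\beta,t+\beta]$ around the distinct query times are disjoint and lie in $(0,1)$. Pick $\gamma>0$ such that any two test lines either differ in slope by more than $\gamma$ or stay more than $\gamma\beta$ apart on $[0,1]$.

We turn the schedule into a sequence of \emph{exchanges} at distinct times in $(0,1)$. Each has a height, and replaces one link of the current tree on $U$ by a new link. For query $q$, we replace its chosen link by a parallel copy, at height $h_q-\gamma\beta/2$ and at a time very close to $t_q$. Between queries $q-1$ and $q$, we pass from $H_{q-1}$ to $H_q$ by $|H_q\setminus H_{q-1}|$ exchanges, at a height below all test lines on $[0,1]$. In either case, every test edge whose ends are separated by the removed link is strictly above the height of the exchange at its time.

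We regard each exchange as a point (time, height), and each inserted link as a new object. A link is thus born at one point and dies at another. For the initial links we use the birth point $(-1,0)$, and for the final links the death point $(2,0)$. The graph consists of $U$, the test edges, and for each link a path of two edges through a new vertex. One of the two is \emph{falling}: it has slope $-M$ and passes through the birth point. The other is \emph{rising}: it has slope $M$ and passes through the death point. The graph is simple and has the stated size.

Let $T(t)$ consist of the falling edges of the links born before $t$ and the rising edges of the links that die after $t$. It has both edges of every living link and one edge of every other link, so it is a spanning tree. It changes by one swap at each exchange. Now let $M\to\infty$, and consider time $0$, time $1$, or the time of an exchange. Except for the two swapped edges, the weight of every edge in the tree tends to $-\infty$, and that of every other rising or falling edge tends to $+\infty$. So for large $M$, the conditions of Lemma~\ref{Lem:Local} hold. They are strict inequalities at fixed times and at transversal crossings, so they survive a small perturbation of the lines into general position. So does the property defining $\gamma$. By Lemma~\ref{Lem:Local}, the MST changes only at the exchanges and never contains a test edge.

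Let $(f,t)$ be an incidence given by query $q$, and put
\[
  w'_f(t')=w_f(t')-\gamma\max\{0,\ \beta-|t'-t|\}.
\]
If the slope of another line differs from that of $w_f$ by more than $\gamma$, its difference with $w'_f$ is strictly monotone. The remaining lines are too far away to meet $w'_f$. Hence $w'$ is pseudolinear. At the exchange for $q$, the value of $w'_f$ is as close to $h_q-\gamma\beta$ as we like, so $f$ is lighter than the swapped edges. The lightest edge of their cut is therefore a test edge for an open interval of time, and $(f,[t-\beta,t+\beta])$ is a near miss. These near misses are disjoint by the choice of $\beta$.
\end{proof}

The two lemmas leave us with a purely combinatorial goal.

\begin{corollary}\label{Cor:Reduction}
A cut schedule of size at most $n/2$ with $N$ incidences gives a linear instance in general position, with at most $n$ vertices, edges and changes, that requires $\Omega(N)$ certificates, $\Omega(N)$ expected probes, and witnesses of size $\Omega(N)$.
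\end{corollary}

\section{A Simple Gadget}\label{sec:Simple}
We describe a line by parameters $(s,a)$, giving it the weight
\[
  a+s^2-2st\;=\;a+(s-t)^2-t^2 .
\]
Suppose that several lines have collinear parameters, $a=c+2\theta s$. The weight of each is then $(s+\theta-t)^2$ plus a function of $t$ common to all of them. Hence each of them appears on their lower envelope, at time $s+\theta$.

Fix an integer $\Delta\ge2$, and let
\[
  R^-=\{0,1,\ldots,\Delta-1\},\qquad R^+=\{\Delta,2\Delta,\ldots,\Delta^2\},\qquad R=R^-\cup R^+ .
\]
Let $Z$ be the set of the $\Delta^2$ pairs $z=\{z^-,z^+\}$ with $z^-\in R^-$ and $z^+\in R^+$. We write $\sm(z)=z^-+z^+$ and $\pr(z)=z^-z^+$. The value $\sm(z)$ is less than $2\Delta^2$ and determines $z$. Moreover,
\begin{equation}\label{eq:Row}
  \pr(z)=\rho\,\sm(z)-\rho^2\qquad\text{for both }\rho\in z .
\end{equation}

A \emph{gadget} has one \emph{port} for each $\rho\in R$, and a \emph{hub} that is linked to all the ports. For each $z\in Z$, join the ports $z^-$ and $z^+$ by an edge with parameters $s=\sigma\sm(z)$ and $a=2\sigma\delta\pr(z)$, where $\delta\ge2\Delta^2\sigma>0$. By~\eqref{eq:Row}, the edges at port $\rho$ have collinear parameters with $\theta=\delta\rho$. Thus $z$ is the lightest edge at port $\rho$ at time $\delta\rho+\sigma\sm(z)$. The ports take turns, and every edge is lightest at two different times.

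During the turn of port $\rho$, remove its link to the hub. The gadget then acts like a single edge between that port and the hub, whose weight runs through $\Delta$ different lines. We can use it as an edge of a second gadget with much smaller $\sigma$ and $\delta$, which gives all its own ports a turn while each of those $\Delta$ lines is lightest. Changing two links has then doubled $\Delta$ incidences. At the last level, we make $\Delta$ lines concurrent, so that one query serves $\Delta$ incidences. The next section makes this precise.

\section{Schedules with Many Incidences}\label{sec:Main}
Let $j\ge1$ be the number of levels. We put
\[
  \Delta=2^j,\qquad B=40\Delta^2,\qquad \Phi=B^{4j+2},\qquad
  \sigma_i=B^{2(j-i)+1},\qquad \delta_i=B\sigma_i\quad(1\le i\le j),
\]
and let $A\ge B^{4j+3}$ be an integer. Note that $(j+1)\Phi\le A$.

\subsection{Test edges and routes}
There is a test edge for every tuple $f=(z_1,\ldots,z_j,x,a)$ with $z_i\in Z$, $x\in\{0,\ldots,\Delta-1\}$ and $a\in\{1,\ldots,A\}$. It has two end nodes of its own, and its weight is
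\[
  w_f(t)=a+(s_f-t)^2-t^2,\qquad\text{where}\quad s_f=x+\sum_{i=1}^j\sigma_i\sm(z_i).
\]
The base-$B$ digits of $s_f$ determine $z_1,\ldots,z_j$ and $x$, so these lines are distinct. We have $|F|=\Delta^{2j+1}A$.

A \emph{route} is a sequence $\rho=(\rho_1,\ldots,\rho_j)\in R^j$. It is \emph{compatible} with $(z_1,\ldots,z_j)$, and with the test edges starting this way, if $\rho_i\in z_i$ for all $i$. Each test edge has $2^j$ compatible routes. For a given route, let $\theta_i=\sum_{h\le i}\delta_h\rho_h$, with $\theta_0=0$ and $\theta=\theta_j$. Define the \emph{offsets}
\[
  \varphi_i(z)=2\sigma_i\bigl(\theta_{i-1}\sm(z)+\delta_i\pr(z)\bigr)\quad(1\le i\le j),
  \qquad \varphi_{j+1}(x)=2\theta x-x^2 .
\]
The function $\varphi_i$ depends on the route only through $\rho_1,\ldots,\rho_{i-1}$. All offsets are integers of absolute value at most $\Phi$, because $\theta<B^{2j+1}$ and $\sigma_i\le B^{2j-1}$. By~\eqref{eq:Row},
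\begin{equation}\label{eq:Offset}
  \varphi_i(z)=2\theta_i\sigma_i\sm(z)-2\sigma_i\delta_i\rho_i^2\qquad\text{whenever }\rho_i\in z .
\end{equation}

\subsection{The trees}
For $1\le i\le j$, there is a \emph{level $i$ gadget}, with $2\Delta$ ports and a hub, for every label
\[
  (\rho_1,\ldots,\rho_{i-1};\ z_{i+1},\ldots,z_j,x;\ c)
\]
in which $c$ is an integer with $|c|\le A+i\Phi$. There is also a node called a \emph{collector} for every label $(\rho_1,\ldots,\rho_j;\,c)$ with $|c|\le A+(j+1)\Phi$. At each level, $c$ takes at most $5A$ values. The set $U$ consists of the end nodes, ports, hubs, collectors, and a root.

For each route $\rho$, we define a tree $H_\rho$ on $U$ by naming the parent of every node other than the root. A level $i$ gadget is \emph{active} if its label starts with $\rho_1,\ldots,\rho_{i-1}$.
\begin{itemize}
\item The two ends of $f=(z_1,\ldots,z_j,x,a)$ have as parents the ports $z_1^-$ and $z_1^+$ of the level $1$ gadget $(\,;\,z_2,\ldots,z_j,x;\ a-\varphi_1(z_1))$.
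\item By default, the parent of a port is its hub, and the parent of a hub or collector is the root. The exceptions are the port $\rho_i$ and the hub of each active level $i$ gadget.
\item Consider an active gadget $(\rho_1,\ldots,\rho_{i-1};\,z_{i+1},\ldots,z_j,x;\,c)$ with $i<j$. The parents of its port $\rho_i$ and its hub are, respectively, the ports $z_{i+1}^-$ and $z_{i+1}^+$ of the level $i+1$ gadget
\[
  (\rho_1,\ldots,\rho_i;\ z_{i+2},\ldots,z_j,x;\ c-\varphi_{i+1}(z_{i+1})).
\]
\item In an active level $j$ gadget $(\rho_1,\ldots,\rho_{j-1};\,x;\,c)$, the parent of port $\rho_j$ is the collector $(\rho;\,c-\varphi_{j+1}(x))$, and the parent of the hub is the root.
\end{itemize}
All these parents exist by the bound on the offsets. Every step towards a parent goes from a port to its hub or to a higher level, so $H_\rho$ is a tree.

\begin{lemma}\label{Lem:Crossing}
In $H_\rho$, the link from the collector $(\rho;c)$ to the root separates the ends of $f=(z_1,\ldots,z_j,x,a)$ if and only if $f$ is compatible with $\rho$ and
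\begin{equation}\label{eq:Collector}
  a=c+\sum_{i=1}^j\varphi_i(z_i)+\varphi_{j+1}(x).
\end{equation}
\end{lemma}
\begin{proof}
Follow the paths from the two ends of $f$ towards the root. We claim that if $\rho_h\in z_h$ for all $h<i$, then they enter the active gadget
\[
  \Bigl(\rho_1,\ldots,\rho_{i-1};\ z_{i+1},\ldots,z_j,x;\ a-\sum_{h\le i}\varphi_h(z_h)\Bigr)
\]
at its two ports $z_i^-$ and $z_i^+$. This holds for $i=1$; suppose it holds for $i$. If $\rho_i\notin z_i$, the paths merge at the hub, and no collector link separates the ends. If $\rho_i\in z_i$, one path leaves the gadget from port $\rho_i$ and the other from the hub. For $i<j$, this gives the claim for $i+1$. For $i=j$, one path continues to the collector whose $c$ satisfies~\eqref{eq:Collector}, and the other goes directly to the root.
\end{proof}

\subsection{The queries}
A \emph{moment} is a pair $(\rho,z)$ of a route and a compatible sequence $z=(z_1,\ldots,z_j)$. Its time is
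\[
  t=\theta+\sum_{i=1}^j\sigma_i\sm(z_i),
\]
whose base-$B$ digits are $\rho_1,\sm(z_1),\ldots,\rho_j,\sm(z_j),0$. Thus distinct moments have distinct times, and they occur in the lexicographic order of these strings. For each moment $(\rho,z)$ and each collector $(\rho;c)$, we make a query at time $t$. Its tree is $H_\rho$, its chosen link joins the collector to the root, and its height is
\[
  h_q=c+\sum_{i=1}^j\varphi_i(z_i)+\theta^2-t^2 .
\]
Queries with the same time are ordered arbitrarily.

\begin{lemma}\label{Lem:Valid}
If $f=(z'_1,\ldots,z'_j,x,a)$ crosses this query, then $w_f(t)\ge h_q$, with equality when $z'=z$.
\end{lemma}
\begin{proof}
Put $d_i=\sigma_i(\sm(z'_i)-\sm(z_i))$ and $D=\sum_id_i$, so that $s_f-t=D+x-\theta$. By Lemma~\ref{Lem:Crossing}, $\rho$ is compatible with $z'$ as well as with $z$, so~\eqref{eq:Offset} gives $\varphi_i(z'_i)=\varphi_i(z_i)+2\theta_id_i$. Substituting~\eqref{eq:Collector} for $a$, we get
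\begin{align*}
  w_f(t)-h_q&=2\sum_i\theta_id_i+2\theta x-x^2+(D+x-\theta)^2-\theta^2\\
  &=D^2+2Dx-2\sum_i(\theta-\theta_i)d_i .
\end{align*}
This is zero if $z'=z$. Otherwise, let $i$ be the first index with $d_i\ne0$, so $|d_i|\ge\sigma_i$. By the choice of $B$,
\[
  \sum_{h>i}|d_h|\le\frac{4\Delta^2\sigma_i}{B^2}\le\frac{|d_i|}4,\qquad
  x\le\frac{\sigma_i}{20},\qquad
  0\le\theta-\theta_h\le\frac{2\Delta^2\sigma_i}B=\frac{\sigma_i}{20}\quad(h\ge i).
\]
In particular, $\frac34|d_i|\le|D|\le\sum_h|d_h|\le\frac54|d_i|$. Hence
\[
  w_f(t)-h_q\ \ge\ \tfrac9{16}d_i^2-4\cdot\tfrac54|d_i|\cdot\tfrac{\sigma_i}{20}\ \ge\ \tfrac5{16}d_i^2\ >\ 0 .\qedhere
\]
\end{proof}

We have therefore defined a cut schedule. Take any test edge $f=(z_1,\ldots,z_j,x,a)$ and any compatible route $\rho$. The number $c$ determined by~\eqref{eq:Collector} is in the range for collectors, so the last two lemmas give an incidence of $f$ at the time of the moment $(\rho,z)$. These times are distinct for distinct routes, and we get at least $2^j|F|$ incidences in all.

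\subsection{Size of the schedule}
\begin{lemma}\label{Lem:Size}
The schedule has size at most $c_0|F|$, for an absolute constant $c_0$.
\end{lemma}
\begin{proof}
There are $(2\Delta^2)^j$ moments, hence at most $5A(2\Delta^2)^j=5|F|2^j/\Delta=5|F|$ queries. This also bounds the number of collectors.

For a fixed route, the number of active level $i$ gadgets is at most
\[
  \Delta^{2(j-i)}\cdot\Delta\cdot5A=5|F|/\Delta^{2i}.
\]
There are $(2\Delta)^{i-1}$ choices of $\rho_1,\ldots,\rho_{i-1}$, and a gadget has at most $4\Delta$ nodes. So level $i$ has at most $10|F|(2/\Delta)^i\le10|F|2^i/\Delta$ nodes. Since $\sum_{i\le j}2^i\le2\Delta$, the total is at most $20|F|$. The end nodes and the root add $2|F|+1$.

It remains to count the changed links. Consider two consecutive queries whose routes first differ at index $i$. The parents of end nodes, of collectors, and of nodes at levels below $i$ are the same in both trees. At the other levels, each tree departs from the default in at most two parents per active gadget. The number of changed links is thus at most
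\[
  4\sum_{h\ge i}5|F|/\Delta^{2h}\le40|F|/\Delta^{2i}.
\]
The two moments differ in the prefix $(\rho_1,z_1,\ldots,\rho_{i-1},z_{i-1},\rho_i)$. This prefix has $(2\Delta^2)^{i-1}\cdot2\Delta$ possible values, and the queries with a given value are consecutive. So index $i$ accounts for at most $40|F|2^i/\Delta$ changed links, and all indices together for at most $80|F|$.
\end{proof}

Given a large $n$, let $j$ be the largest integer with $2c_0\Delta^{2j+1}B^{4j+3}\le n$. The left side is $2^{10j^2+\Oo(j)}$, so $j=\Theta(\sqrt{\log n})$. Put $A=\lfloor n/(2c_0\Delta^{2j+1})\rfloor$. The schedule then has size at most $n/2$ and at least $2^jn/(4c_0)$ incidences. Corollary~\ref{Cor:Reduction} now yields the lower bound.

\begin{theorem}\label{Thm:Main}
For every sufficiently large $n$, there is a connected simple graph with at most $n$ vertices and $n$ edges, and with linear weights in general position, whose MST changes at most $n$ times and on which each of the following is $n\,2^{\Omega(\sqrt{\log n})}$:
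\begin{enumerate}
\item the number of comparison certificates created by any kinetic data structure,
\item the expected number of probes of any algorithm that is correct for pseudolinear weights,
\item the size of any witness.
\end{enumerate}
\end{theorem}

\section{Small Witnesses}\label{sec:Upper}
We now show that no instance needs substantially larger witnesses. Let $G$ have pseudolinear weights in general position. Each change of the MST is then a single swap, and the true sequence of swaps satisfies the conditions of Lemma~\ref{Lem:Local}, whose notation we use. We choose probes that force these conditions for every pseudolinear weighting $w'$ with the same answers.

Probing all edges at times $0$ and $1$ forces the first condition. We also probe $e_i$ and $f_i$ at time $\tau_i$. It remains to bound the other edges of $D_i$ from below and those of $C_i$ from above, assuming $k\ge1$.

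\subsection{Windows}
Let $r=2^{\lceil\sqrt{\log n}\,\rceil}$. Starting from $\{1,\ldots,k\}$, we recursively split each \emph{window} of consecutive indices into at most $r$ nearly equal child windows, down to singletons. As $k\le m^2\le n^4$, the depth is $\Oo(\sqrt{\log n})$. The \emph{span} of a window $I$ is the closed interval from its first to its last swap time. Let $X_I$ be the set of edges swapped in $I$, and let $Y_I$ be the set of the other edges of the tree at the start of $I$. The contracted graph $G/Y_I$ has at most $|I|+1$ vertices, and each $D_i$ with $i\in I$ is a cut in it.

Put two edges outside $X_I$ in the same \emph{class} if they lie on the same cycles $C_i$, $i\in I$. There are $\Oo(|I|)$ classes. To see this, consider the subtree of the starting tree that connects the endpoints of $X_I$, and cut it into $\Oo(|I|)$ paths at those endpoints and at its branch vertices. Each $C_i$ is a union of such paths and of edges of $X_I$.

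Every window gets two sets $P_I$ and $Q_I$ of edges outside $X_I$, which satisfy the following.
\begin{description}
\item[Invariant:] For each $i\in I$, under $w'$ and at time $\tau_i$, every edge of $D_i\setminus X_I$ is at least as heavy as some edge of $D_i\cap P_I$, and every edge of $C_i\setminus X_I$ is at most as heavy as some edge of $C_i\cap Q_I$.
\end{description}
For the root window, both sets consist of all edges outside $X_I$. For a child $J$ of $I$, we probe the edges of $P_I\cup Q_I$ at both ends of the span of $J$. Say that $g$ \emph{precedes} $f$ in $J$ if $g$ is strictly lighter at both ends. This is a strict partial order, and it implies that $g$ is lighter throughout the span, also under $w'$. Two edges that are incomparable in this order meet within the span.

An edge $f\in P_I$ \emph{survives} in $J$ unless its ends are connected in $G/Y_I$ by edges of $P_I$ that precede it. An edge of $Q_I$ survives unless it precedes another edge of $Q_I$ in its class. We let $P_J$ and $Q_J$ consist of the respective survivors together with $X_I\setminus X_J$.

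Let $i\in J$. If an edge of $D_i\cap P_I$ does not survive, then the path connecting its ends has a lighter edge in $D_i\cap P_I$. If an edge of $C_i\cap Q_I$ does not survive, then $C_i\cap Q_I$ has a heavier edge. Repeating these steps leads to survivors, so the invariant passes to $J$. At a singleton $I=\{i\}$, we probe $P_I\cup Q_I$ at time $\tau_i$. Since $X_I=\{e_i,f_i\}$, the invariant then gives the second condition of Lemma~\ref{Lem:Local} for $w'$. Hence our probes form a witness.

\subsection{Size of the witness}
\begin{lemma}\label{Lem:Survivors}
Summing over the children $J$ of a window $I$,
\[
  \sum_J\bigl(|P_J|+|Q_J|\bigr)\le2\bigl(|P_I|+|Q_I|\bigr)+\Oo\bigl(|I|\,r^2\log^2n\bigr).
\]
\end{lemma}
\begin{proof}
The edges of $X_I$ contribute $\Oo(|I|r)$. The spans of the children are disjoint, so two edges cannot be incomparable in two different children. Two survivors from $Q_I$ in the same class are incomparable. Thus, for each class and each pair of children, at most one edge survives in both. This gives at most $|Q_I|+\Oo(|I|r^2)$ survivals from $Q_I$.

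Suppose that $f\in P_I$ survives in $J$. Its ends lie in different components of the subgraph of $G/Y_I$ formed by its predecessors in $P_I$. Let $u$ be an end whose component is no larger than the other, and let its number of vertices be in $[2^p,2^{p+1})$. We give $f$ the label $(u,p)$ in $J$. If $f$ precedes $g$, then the predecessors of $g$ include $f$ and its predecessors, and these connect $u$ to at least $2^{p+1}$ vertices, counting $u$. So survivors with the same label in $J$ are incomparable.

Now let $f$ survive in $d$ children. Group these by the end $u$ named in the label, and pair consecutive children within each of the two groups. This gives at least $d-2$ tuples $(u,J,p,J',p')$ with $J\ne J'$. No tuple arises from two edges, for they would be incomparable in both $J$ and $J'$. There are $\Oo(|I|r^2\log^2n)$ tuples, so the number of survivals from $P_I$ is at most $2|P_I|+\Oo(|I|r^2\log^2n)$.
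\end{proof}

Let $S_d$ be the sum of $|P_I|+|Q_I|$ over the windows at depth $d$. Then $S_0\le2m$, and Lemma~\ref{Lem:Survivors} gives $S_{d+1}\le2S_d+\Oo(kr^2\log^2n)$. The witness has $\Oo(m+k+r\sum_dS_d)$ probes. Since both the depth and $\log r$ are $\Oo(\sqrt{\log n})$, we obtain a bound that matches Theorem~\ref{Thm:Main} up to the constant in the exponent.

\begin{theorem}\label{Thm:Upper}
Every pseudolinear instance in general position with $n$ vertices, $m$ edges and $k$ changes of the MST has a witness of size $(m+k)\,2^{\Oo(\sqrt{\log n})}$.
\end{theorem}

\end{document}
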